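\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sp}{\mathrm{Sp}_{E(n)}}
\newcommand{\X}{\mathfrak X}
\newcommand{\mm}{\mathfrak m}
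\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\newcommand{\Syn}{\mathcal S}
\newcommand{\Sa}{\mathcal S^{\mathrm{alg}}}
\newcommand{\Wa}{W^{\mathrm{alg}}}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\sS}{\mathrm S}

\title{Smash Products of $E(n)$-Local Spectra near Franke's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Franke's algebraic model describes the homotopy category of $E(n)$-local spectra when $2p-2>n^2+n$. Ganter matched its tensor product with the smash product at height one, and Barkan obtained a symmetric monoidal equivalence for $2p-2>n^2+3n$. We show that the extra condition needed for products is bounded independently of the height: the equivalence preserves products for $2p-2>n^2+n+4$, and it is symmetric monoidal for $2p-2>n^2+n+6$. The first part of the paper constructs a tower of blow-ups on whose limit the tensor product of comodules has Tor-dimension one. The second part moves the obstruction to monoidality to this limit, where it vanishes.
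\end{abstract}
\maketitle

\section{Background and Introduction}

\subsection{Algebraic Models for Chromatic Localizations}
Fix an odd prime $p$ and a height $n\geq1$. The Hopf algebroid $E(n)_*E(n)$ lives in degrees divisible by $2p-2$, and for $p>n+1$ its comodules have homological dimension $n^2+n$. Building on work of Bousfield \cite{Bou} at height one, Franke \cite{Fra} proposed an equivalence
\[
\R\colon\Ho(\Fr)\longrightarrow\Ho(\Sp)\qquad\text{for }2p-2>n^2+n,
\]
where $\Fr$ is the derived $\infty$-category of quasi-periodic complexes of comodules. Pstr\k{a}gowski \cite{Pst} constructed such an equivalence for $p>n^2+n+1$. Patchkoria and Pstr\k{a}gowski \cite{PP} reached all of Franke's range.

\subsection{Products}
Ganter \cite{Gan} proved that at height one Franke's functor takes the derived tensor product to the smash product, up to natural isomorphism. She also recorded Schwede's observation that at $p=3$ this isomorphism cannot be associative, because the Moore spectrum has no associative multiplication. Barnes and Roitzheim \cite{BR} gave the algebraic side a monoidal model structure, and Nikandros and Roitzheim \cite{NR} extended Ganter's argument to hereditary abelian categories.

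At higher heights, Barthel, Schlank and Stapleton \cite{BSS} proved a monoidal comparison after passing to an ultraproduct over the primes. The best explicit bound that we know of is due to Barkan \cite{Bar}: there is a tensor triangulated equivalence for $2p-2>n^2+3n$. He asks for the smallest prime at which a symmetric monoidal equivalence exists.

\subsection{Valuation Rings}
The difference $2n$ between the two bounds comes from Tor. A derived tensor product of three comodules can have homology up to degree $2n$, whereas over a valuation ring it stops in degree $2$. This suggests blowing up the moduli stack of formal groups until its local rings behave like valuation rings.

The difficulty is that the deformation which separates topology from algebra need not extend to a blow-up. We show that, as long as at most three objects are multiplied at a time, this failure moves the Postnikov filtration by at most two steps.

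\subsection{Introduction}
We take $\R$ in the form given by Goerss--Hopkins theory, as in \cite{Pst,Bar}; see Construction \ref{R}. We do not compare it with Franke's construction by crown diagrams.

\begin{Thm}\label{main}
\begin{enumerate}
\item[(a)] If $2p-2>n^2+n+\min(n,4)$, there is a natural isomorphism
\[
\R(M)\wedge\R(N)\cong\R(M\otimes^L_{E(n)_*}N),\qquad M,N\in\Ho(\Fr).
\]
\item[(b)] If $2p-2>n^2+n+\min(2n,6)$, this isomorphism can be chosen to make $\R$ a symmetric monoidal functor. Thus $\R$ is an equivalence of tensor triangulated categories.
\end{enumerate}
\end{Thm}

For $n=1$, part (a) holds at every odd prime, as in Ganter's theorem. Part (b) holds for $p\geq5$, which is sharp. The terms $n$ and $2n$ come from Barkan's argument; the constants $4$ and $6$ are new. At height $8$, for instance, part (b) covers Franke's whole range $p\geq41$, while Barkan's bound requires $p\geq47$.

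\begin{Cor}
Suppose that none of $p-2$, $p-3$, $p-4$ is a triangular number. Then $\R$ is a symmetric monoidal equivalence at every height $n$ with $2p-2>n^2+n$.
\end{Cor}

This excludes only $O(\sqrt x)$ primes below $x$. Barkan's bound gives the same conclusion only if $p-1$ is a triangular number.

\begin{Rem}
One would like to know that $\R$ is symmetric monoidal throughout Franke's range, except for $(n,p)=(1,3)$. We neither prove nor disprove this. The cases left open have $p-\binom{n+1}2\in\{2,3,4\}$, which allows at most two primes at each height. For part (a), at most one prime at each height is left open.
\end{Rem}

\subsection{Plan}
Section \ref{models} recalls the construction of $\R$. Section \ref{derivations} collects formal facts about derivations of monoidal functors. Section \ref{blowups} constructs the tower of blow-ups, and Section \ref{tensor} studies tensor products on its limit. Section \ref{proof} contains the proof of the main theorem.

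The deformation-theoretic setting is that of \cite{Pst,PV,Bar}. Flattening by blow-ups goes back to \cite{RG}; for the version with ideals of minors, compare \cite{HL}. We also borrow the power operations on Hochschild homology \cite{Lod} and the idea of Griffiths transversality.

\section{Notations and conventions}
We write $q=2p-2$ and $d=n^2+n$, and always assume $q>d$. In particular $p>n+1$. Note that $q-d$ is even.

We work with $\infty$-categories and homological indexing. Tensor products, pullbacks and pushforwards are derived, and $\map$ denotes the mapping spectrum. Truncations are written $Z_{\geq a}$ and $Z_{\leq a}$. An object has \emph{Tor-amplitude $\leq1$} if tensoring with it takes $0$-truncated objects to $1$-truncated ones. Filtrations are decreasing.

A \emph{tensor category} is a presentably symmetric monoidal stable $\infty$-category. It is \emph{rigid} if it is compactly generated and its compact and dualizable objects agree. We call an ideal \emph{resolved} if locally it is either zero or generated by a nonzerodivisor.

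\section{Franke's Algebraic Models}\label{models}

\subsection{The stack}\label{stack}
Let $\mathcal M$ be the stack associated with the graded Hopf algebroid $(E(n)_*,E(n)_*E(n))$, with all degrees divided by $q$. The stack of $p$-local formal groups of height $\leq n$ is a $\mu_{p-1}$-gerbe over it. Put
\[
\X=\mathcal M\times[\mathbb A^1/\mathbb G_m],\qquad U=\Spec E(n)_*[\tau],\qquad \C=D(\X),
\]
where $\tau$ is the coordinate on $\mathbb A^1$. The map $U\to\X$ is affine and faithfully flat.

Quasi-coherent sheaves on $\mathcal M$ have homological dimension $d$ \cite[Theorem 2.4]{Pst}. Sheaves on $\X$ are $\Z$-indexed sequences of these, so they have homological dimension at most $d+1$. The pushforward of $\OO_U$ is a filtered colimit of vector bundles \cite[\S1.4]{Hov}. It follows that $\C$ is rigid and generated by vector bundles. Since $U$ is regular, bounded coherent complexes are perfect.

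For $1\leq j\leq n$, let $(S_j,\mm)$ be the Lubin--Tate ring of height $j$ over $\mathbb F_{p^j}$, and let $S_0=\mathbb Q$. The chart $U_j=\Spec S_j[\tau]\to\X$ is flat, with image the locus of height $\leq j$. For $j\geq1$, the scheme $\Spec S_j/\mm^N$ is a torsor over the corresponding thickening of the height $j$ stratum of formal groups. Its group $\mathbb G_j$ is the profinite Morava stabilizer group. See \cite{Goe}.

\subsection{Construction of Franke's Functor}
Let $E=E_n^{h\mathbb F_p^\times}$. This is a Landweber exact $\mathbb E_\infty$-ring with homotopy in degrees divisible by $q$, and its graded Hopf algebroid also presents $\mathcal M$. Let $W$ be the Whitehead filtration of the cosimplicial ring $E^{\wedge\bullet+1}$, regarded as a graded $\bS[\tau]$-algebra with $\tau$ of weight $-1$. Let $W_0$ be its part in weights divisible by $q$, and put $\lambda=\tau^q$. Then
\[
W=W_0\otimes_{\bS[\lambda]}\bS[\tau],\qquad\text{and we set}\qquad \Wa=(W_0/\lambda)\otimes\bS[\tau].
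\]
Let $\Syn$ and $\Sa$ be the totalizations of the categories of graded modules over $W$ and $\Wa$. We use the following facts from \cite{Pst,PV,Bar}. They hold in the same form for $\Sa$, with $\Fr$ in place of $\Sp$ and homology in place of $E_*$.
\begin{enumerate}
\item $\Syn$ has a complete $t$-structure, in which weight $s$ is required to be $s$-connective and $\tau$ raises connectivity by one. We have $\Syn[\tau^{-1}]=\Sp$, and $\Syn/\tau$ is the derived category of comodules.
\item Inverting $\tau$ has a lax symmetric monoidal section $\nu$, with $\nu X$ connective, $\nu X/\tau=E_*X$, and
\[\Map(\nu X_1\otimes\dots\otimes\nu X_k,\nu Z)=\Map(X_1\wedge\dots\wedge X_k,Z).\]
\item A \emph{potential $m$-stage} is a connective object of $\Syn/\tau^m$ whose reduction modulo $\tau$ is discrete. For $m>d$, the functor $X\mapsto\nu X/\tau^m$ to potential $m$-stages is an equivalence of homotopy $(m-d)$-categories.
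\end{enumerate}

\begin{Con}\label{R}
We have $W/\tau^q=\Wa/\tau^q$, so $\Syn/\tau^q=\Sa/\tau^q$ as tensor categories. By (3), there is an equivalence $\R$ with $\nu\R M/\tau^q\cong\nu M/\tau^q$. It comes from an equivalence of homotopy $(q-d)$-categories, and so it is triangulated \cite[Appendix B]{Pst}.
\end{Con}

\begin{Lem}\label{naive}
If $m>d+(k-1)n$, then reduction modulo $\tau^m$ gives a bijection
\[
[X_1\wedge\dots\wedge X_k,Z]\cong[(\nu X_1\otimes\dots\otimes\nu X_k)/\tau^m,\nu Z/\tau^m].
\]
The same holds for $\Fr$.
\end{Lem}
\begin{proof}
The tensor product of the $E_*X_i$ is $(k-1)n$-truncated. Filtering by powers of $\tau$ shows that $\map(\bigotimes\nu X_i,\tau^m\nu Z)$ is $(m-d-(k-1)n)$-connective.
\end{proof}

\begin{Lem}\label{iso}
Let $\mu\colon\R M\wedge\R N\to\R(M\otimes N)$ be a map that agrees modulo $\tau^q$ with the structure map $\nu M\otimes\nu N\to\nu(M\otimes N)$. Then $\mu$ is an isomorphism.
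\end{Lem}
\begin{proof}
Let $Z\in\Sa$ and $Z'\in\Syn$ be the cofibres of the two maps. They are connective and agree modulo $\tau^q$, and they are $(n+1)$-truncated modulo $\tau$. So for both of them $\tau\colon\pi_{i-1}\to\pi_i$ is an isomorphism when $i\geq n+2$. Since $Z[\tau^{-1}]=0$, we get $\pi_{n+1}Z=0$. Since $n+1<q$, also $\pi_{n+1}Z'=0$. Hence $Z'$ is bounded above and $Z'[\tau^{-1}]=0$.
\end{proof}

\section{Derivations of monoidal functors}\label{derivations}

\subsection{Automorphisms and derivations}\label{aut}
Let $\omega\colon\G\to\E$ be a symmetric monoidal functor to a tensor category, and let $I$ be a nonunital commutative algebra in $\E$. We write $\Aut(\omega;I)$ for the group of symmetric monoidal automorphisms of
\[
\omega\otimes(\one\oplus I)\colon\G\to\Mod_{\one\oplus I}(\E)
\]
that are trivialized modulo $I$. These are the invertible maps of lax symmetric monoidal functors $\omega\to\omega\otimes(\one\oplus I)$ over $\omega$. Therefore $\Aut(\omega;-)$ preserves finite limits.

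If $K$ has zero multiplication, the spaces $\Aut(\omega;\Sigma^jK)$ form a spectrum $\Der(\omega;K)$, which is exact in $K$. Its points are \emph{derivations}. A subscript, as in $\Der_\C$, means that a trivialization over $\C$ is part of the data.

A derivation $\delta$ gives maps $\delta_X\colon\omega X\to\omega X\otimes K$. We write $\G^\delta$ for the category of objects $X$ together with a nullhomotopy of $\delta_X$. It is symmetric monoidal, and the restriction of $\delta$ to it is trivialized.

Since $\one\oplus K=\one\times_{\one\oplus\Sigma K}\one$, modules over $\one\oplus K$ embed fully faithfully into pairs $(X,\ X\to X\otimes\Sigma K)$. Thus a deformation of $\omega$ over $\one\oplus K$ determines a derivation with coefficients in $\Sigma K$.

\subsection{Products of at most three factors}\label{trunc}
A point of $\Der_2(\omega;K)$ is a natural transformation $\delta_X\colon\omega X\to\omega X\otimes K$ together with a natural homotopy
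\[
\delta_{X\otimes Y}\simeq\delta_X\otimes1+1\otimes\delta_Y.
\]
A point of $\Der_3(\omega;K)$ includes, in addition, a natural identification of the two resulting homotopies for $X\otimes Y\otimes Z$. Both are spectra, exact in $K$, and both receive a map from $\Der(\omega;K)$.

For $\delta\in\Der_r(\omega;K)$ the category $\G^\delta$ still has a tensor product, and for $r=3$ it has an associator. Maps of coefficients and paths in $\Der_r$ induce functors preserving these structures. A fibre of $\Map_{\G^\delta}(X,Y)\to\Map_\G(X,Y)$ is the space of nullhomotopies of a loop in $\Map(\omega X,\omega Y\otimes K)$. This gives the following.

\begin{Lem}\label{lifts}
If $\map(\omega X,\omega X\otimes K)$ is $1$-connective, then $X$ lifts to $\G^\delta$. If $\map(\omega X,\omega Y\otimes K)$ is $3$-connective, then $[X,Y]_{\G^\delta}\to[X,Y]_\G$ is bijective for any lifts of $X$ and $Y$.\qed
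\end{Lem}

\begin{Not}
For a nonunital algebra $I$, the first stages of the bar construction are
\[
B_1I=I,\qquad B_2I=\cofib(I^{\otimes2}\to I),\qquad B_3I=\cofib(\Sigma I^{\otimes3}\to B_2I).
\]
We put $C_rI=B_rI/B_1I$. It is built from the objects $\Sigma^{k-1}I^{\otimes k}$ with $2\leq k\leq r$.
\end{Not}

A map $B_rI\to K$ is a map $I\to K$ that respects products of at most $r$ factors, where $K$ has zero multiplication. So each $u\in\Aut(\omega;I)$ induces a map
\[
u^*\colon\map(B_rI,K)\to\Der_r(\omega;K),
\]
natural in $(I,u)$ and in $K$. An algebra map $f\colon I\to K$ gives $f_r\colon B_rI\to K$, and $u^*f_r$ is the image of the derivation $f_*u$.

\subsection{The truncated exponential}
Let $\E$ be $\Z_{(p)}$-linear. Write $\sS(V)=\bigoplus_{0<i<p}\Sym^iV$ for the truncated free nonunital algebra on $V$.

\begin{Lem}\label{exp}
There is a section $\exp\colon\Aut(\omega;V)\to\Aut(\omega;\sS(V))$ of the map induced by $\sS(V)\to V$. It is natural in $V$, under restriction of $\omega$, and under base change of $\E$. For each integer $\ell$ there is a natural homotopy $(\exp\delta)^\ell\simeq\sS(\ell)_*\exp\delta$.
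\end{Lem}
\begin{proof}
Work in nonnegatively filtered objects of $\E$ modulo filtration $p$. Place $\omega$ in filtration $0$ and $V$ in filtration $1$, and put $B=\one\oplus\Sigma^{-1}V$. The fibre product $\omega'$ of the two maps $\delta,0\colon\omega\to\omega\otimes(\one\oplus V)$ is a lax symmetric monoidal functor to $B$-modules. Each projection induces an equivalence $\omega'\otimes_B\one\simeq\omega$. This can be checked on associated graded objects, where $\delta$ vanishes.

Over $T=\one\otimes_B\one$ we thus have two trivializations of $\omega'$. Their ratio is an automorphism of $\omega\otimes T$ lifting $\delta$. Its $\ell$-th power is obtained from the degree $\ell$ self-map of the suspension $T$, which is multiplication by $\ell$ on $V$.

It remains to construct a suitable algebra map $T\to\one\oplus\sS(V)$. We may do so for the universal $V$, in symmetric sequences of complexes of $\Z_{(p)}$-modules. There both algebras are discrete, and $T$ is the shuffle algebra $\bigoplus_{i<p}V^{\otimes i}$. For each scalar $a$ there is exactly one algebra map that is multiplication by $a$ on $V$, namely
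\[
v_1\otimes\dots\otimes v_i\mapsto a^iv_1\cdots v_i/i!.
\]
The case $a=1$ defines $\exp$. Uniqueness for $a=\ell$ gives the homotopy.
\end{proof}

\section{Which blow-ups?}\label{blowups}

\subsection{The tower}
Let $Y$ be projective over $\X$, and let $\mathcal I_1,\dots,\mathcal I_m$ be coherent ideals on $Y$. For $T\subseteq\{1,\dots,m\}$, blow up the closed substack $Y^T=V(\sum_{a\in T}\mathcal I_a)$ along $\prod_{a\notin T}\mathcal I_a$. Let $Y'$ be the disjoint union of these blow-ups. Every $\mathcal I_a$ becomes resolved on $Y'$.

\begin{Lem}\label{G0}
The pushforward $G_0(Y')\to G_0(Y)$ is surjective.
\end{Lem}
\begin{proof}
Let $F$ be a coherent sheaf on $Y^T$. Away from the centre of the blow-up, $F$ agrees with the pushforward of its underived inverse image. So modulo the image of $G_0(Y')$, its class is a combination of sheaves killed by a power of $\prod_{a\notin T}\mathcal I_a$. These are filtered by sheaves on the $Y^{T\cup\{a\}}$. Use descending induction on $T$.
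\end{proof}

The pieces with $T\neq\emptyset$ are included for the sake of this lemma.

\begin{Con}
Put $Y_0=\X$. The base change of a projective $\X$-stack to $U$ is of finite type over a countable ring, so it has only countably many ideals. Enumerate the coherent ideals on each $Y_i$. Let $Y_{i+1}=Y_i'$, formed with the inverse images of the first $i$ ideals of each of $Y_0,\dots,Y_i$.

Every coherent ideal on $Y_i$ is then resolved on $Y_j$ for all large $j$. We write $\pi_i\colon Y_i\to\X$ for the projections.
\end{Con}

Over a chart $U$ or $U_j$, the $Y_i$ form a tower of schemes. We call its limit, as a locally ringed space, \emph{the limit} in that chart. Every coherent ideal on a $Y_i$ is resolved in the local rings of the limit.

For a point $y$ of $Y_i$ in a chart, with image $u$ in the chart, define its \emph{codimension} to be
\[
\dim\OO_u-\operatorname{trdeg}(k(y)/k(u)).
\]
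By the dimension formula, it increases by one under immediate specialization. Exactly one piece of $Y_i$ is an iterated blow-up of the chart itself; we call it the \emph{main piece}. All points have codimension $\geq0$, with equality only at the generic point of the main piece.

\subsection{Local rings}
We call a point \emph{homogeneous} if it is the generic point of its orbit under the group $\mathbb G_m$ that scales $\tau$.

\begin{Lem}\label{local}
Let $j\geq1$. Let $A$ be the local ring of the limit in the chart $U_j$, at a homogeneous point over the closed point of $S_j$. Then every finitely generated ideal of $A$ that contains a power of $\mm$ is resolved.
\end{Lem}
\begin{proof}
First consider a homogeneous ideal $\mathcal I\supseteq\mm^N$ on $Y_i\times_\X U_j$. Modulo $\mm^N$, this scheme is of finite type over a finite ring, so an open subgroup of $\mathbb G_j$ acts trivially on it. Thus $\mathcal I$ has a finite orbit $\mathcal I_1,\dots,\mathcal I_m$. The ideals
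\[
\sigma_k=\sum_{|T|=k}\ \prod_{a\in T}\mathcal I_a
\]
are invariant and contain a power of $\mm$. They descend to the locus of height $\leq j$ in $Y_i$, and they extend to $Y_i$ by taking closures. So each $\sigma_kA$ is resolved.

Let $k\geq0$ be maximal with $\sigma_kA\neq0$. As $A$ is local, $\sigma_kA=\prod_{a\in T}\mathcal I_aA$ for some $T$. Then $\mathcal I_aA$ is invertible for $a\in T$. For $a\notin T$ it is zero, because $\sigma_{k+1}A=0$. This proves the lemma for ideals with homogeneous generators.

Now let $a=\sum a_i$ be a decomposition into homogeneous elements. If the ideal $(\mm^N,(a_i)_i)A$ is not $\mm^NA$, it is generated by some $a_{i_0}$. Then $a/a_{i_0}$ is a sum of homogeneous fractions of distinct degrees, one of which is $1$. It is a unit, since the point is homogeneous. In either case $(\mm^N,a)A=(\mm^N,(a_i)_i)A$. So every ideal in question has homogeneous generators.
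\end{proof}

\subsection{The cotangent complex}
Let $L$ be the colimit of the cotangent complexes $L_{Y_i/\X}$ and let $\Omega=\pi_0L$. For the moment we only need their stalks on the limit.

We use a theorem of Gabber and Ramero: an extension of valuation rings with separable extension of fraction fields has a discrete cotangent complex (\cite[\S6.5]{GR}; see also \cite[Theorem 4.3.1]{Mae}). Applied over $\Z_{(p)}$ or $\mathbb F_p$, it shows that $L_{O/\Z}$ has Tor-amplitude $\leq1$ for every $p$-local valuation ring $O$.

\begin{Prop}\label{cot}
Every stalk of $L$ has Tor-amplitude $\leq1$, and every fibre of $\Omega$ has dimension at most $n+1$.
\end{Prop}
\begin{proof}
Both claims are insensitive to flat local base change. We may therefore treat a point of height $j$ in the chart $U_j$, and take it to be homogeneous. We use induction on $j$. For $j=0$, each $Y_i$ becomes a disjoint union of closed subschemes of $\mathbb A^1_{\mathbb Q}$, and the claims are clear.

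Let $j\geq1$, and let $A$ be as in Lemma \ref{local}. Write $\mm A=(x)$. If $x=0$, then $A$ is a valuation ring. Otherwise $x$ is a nonzerodivisor. The lemma then shows that every element outside $\bigcap x^NA$ divides a power of $x$, and that these elements are totally ordered by divisibility. Hence $O=A/\bigcap x^NA$ is a valuation ring, and $A/x=O/x$.

In both cases $L_{A/\Z}\otimes A/x$ has Tor-amplitude $\leq1$. In the second case this follows from the two cofibre sequences
\[
L_{O/\Z}\otimes O/x\to L_{(O/x)/\Z}\to\Sigma O/x,\qquad
L_{A/\Z}\otimes A/x\to L_{(A/x)/\Z}\to\Sigma A/x.
\]
Since $S_j[\tau]/p$ is regular, $L_{S_j[\tau]/\Z}$ is flat modulo $p$. So $L_{A/S_j[\tau]}\otimes N$ is $1$-truncated for every $A/x$-module $N$, and hence for every $x$-power torsion module. By induction it is also $1$-truncated for every $A[1/x]$-module. The kernel and cokernel of $N\to N[1/x]$ are torsion, so it is $1$-truncated for every $A$-module.

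By Lemma \ref{local}, any two elements of the maximal ideal $\mm_A$ lie in a proper principal ideal. Thus $\dim\mm_A/\mm_A^2\leq1$. The point has codimension $\geq1$ at every stage, so its residue field has transcendence degree $\leq j$ over $\mathbb F_p$. The fibre of $\Omega$ therefore has dimension $\leq j+1$.
\end{proof}

\begin{Cor}\label{rank}
In the chart $U$, the stalk of $\Lambda^p\Omega$ vanishes at every point that lies over a point of codimension $\leq1$ of some $Y_i$.
\end{Cor}
\begin{proof}
Let $A$ be the local ring. Suppose that the point stays on the main piece. Then $A$ is a localization of a ring between an excellent local domain of dimension $\leq1$ and its normalization. Otherwise the local ring at some finite stage is Artinian, and $A$ is a quotient of it. In both cases $A$ is essentially of finite type over $U$. By Nakayama's lemma, the stalk of $\Omega$ has at most $n+1<p$ generators.
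\end{proof}

\section{The Derived Tensor Product}\label{tensor}

\subsection{The limit category}
Each $D(Y_i)$ is rigid. Let $\D$ be the colimit of the $D(Y_i)$ along the pullback functors, formed in tensor categories. It is rigid too, and its compact objects form a countable category. We write
\[
\rho_i^*\colon D(Y_i)\to\D,\qquad\pi^*\colon\C\to\D,\qquad\pi^*\dashv\pi_*\dashv\pi^!.
\]
The projection formula holds for $\pi_*$. We regard $L$ as an object of $\D$.

Give $\D$ the $t$-structure whose connective part is generated, under colimits and extensions, by the vector bundles on the $Y_i$. An object $F$ is $0$-truncated if and only if all the $\rho_{i*}F$ are. In the chart $U$, the stalk of $F$ at a point of the limit is the colimit of the stalks of the $\rho_{i*}F$. So stalks are $t$-exact.

Stalks are also jointly conservative. Indeed, the $\rho_{i*}F$ define a sheaf on the limit, which is a spectral space of finite Krull dimension. Sheaves on such a space are hypercomplete \cite[Theorem 3.12]{CM}. In particular, $L$ has Tor-amplitude $\leq1$.

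\begin{Lem}\label{approx}
Every map from a compact object $C$ to an object $F\in\D_{\leq0}$ factors through a compact object of Tor-amplitude $\leq1$.
\end{Lem}
\begin{proof}
Represent $C$ by a bounded complex of vector bundles on some $Y_i$. For large $j$, the ideals of minors of $C_1\to C_0$ are all resolved on $Y_j$. Row and column operations then make this map locally diagonal, with entries that are zero or nonzerodivisors. So its image $\mathcal W$ is a vector bundle. On $Y_j$ the truncation $C_{\leq0}$ is the complex
\[
\mathcal W\to C_0\to C_{-1}\to\cdots,
\]
and the map $C\to\rho_{j*}F$ factors through it.
\end{proof}

Thus the functor $[-,F]$ on compact objects is a filtered colimit of functors $[-,C_\alpha]$, where each $C_\alpha$ has Tor-amplitude $\leq1$.

\begin{Cor}\label{tor}
A tensor product of $k$ discrete objects of $\D$ is $(k-1)$-truncated.\qed
\end{Cor}

\subsection{Two vanishing results}
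Let $\LL$ be a line bundle on $\X$.

\begin{Prop}\label{ext}
For $F\in\D_{\leq0}$ and $F'\in\D_{\geq0}$, the spectrum $\map(F,F'\otimes\pi^!\LL)$ is $(-d-3)$-connective.
\end{Prop}
\begin{proof}
Let $C_\alpha$ be as above and let $\mathcal W$ be a vector bundle. Then
\[
\map(C_\alpha,\mathcal W\otimes\pi^!\LL)=\map(\pi_*(C_\alpha\otimes\mathcal W^\vee),\LL).
\]
The source on the right is $1$-truncated and $\LL$ has injective dimension $\leq d+1$. So this spectrum is $(-d-2)$-connective. Since $C_\alpha$ is compact, the same holds with $F'$ in place of $\mathcal W$.

A compactly generated category whose compact objects form a countable category has pure global dimension $\leq1$ \cite{Nee}; see also \cite{CKN}. For any $Z$ we therefore have an exact sequence
\[
0\to{\lim}^1[\Sigma C_\alpha,Z]\to[F,Z]\to\lim[C_\alpha,Z]\to0,
\]
and the claim follows.
\end{proof}

\begin{Lem}\label{dual}
Let $F\in\D$ be discrete and $c\geq0$. Suppose that, in the chart $U$, the stalks of $F$ vanish at all points lying over a point of codimension $<c$ of some $Y_i$. Then $\map(F,\pi^!\LL)$ is $(-c)$-truncated. In particular, $\pi^!\LL\in\D_{\leq0}$.
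\end{Lem}
\begin{proof}
Put $F_i=\pi_0(\rho_{i*}F)$. Looking at stalks gives $F=\colim\rho_i^*F_i$, so $\pi_*F=\colim\pi_{i*}F_i$. Each $F_i$ is supported in codimension $\geq c$, and it is the union of its coherent subsheaves $F'$.

On $U$, the sheaf $R^b\pi_{i*}F'$ is supported where the support of $F'$ has fibres of dimension $\geq b$. This locus has codimension $\geq b+c$. As $U$ is regular, $\mathcal Ext^a(R^b\pi_{i*}F',\LL)=0$ for $a<b+c$. Hence $\map(\pi_{i*}F',\LL)$ is $(-c)$-truncated. This property passes to limits.
\end{proof}

\section{Proof of the main theorem}\label{proof}
Let $r=2$ for part (a) and $r=3$ for part (b).

Suppose first that $q>d+(r-1)n$. Lemma \ref{naive}, with $m=q$, lifts the structure maps of $\nu$ uniquely to maps $\mu$. They are natural, and for $r=3$ they are associative and symmetric. They are isomorphisms by Lemma \ref{iso}. This is Barkan's argument. The unit is discussed at the end of \ref{symmetry}.

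From now on we assume $q>d+2r$. By parity, this means
\begin{equation}\label{range}
q\geq d+2r+2.
\end{equation}

\subsection{The first-order term}
The ring $\Wa=(W_0/\lambda)\otimes\bS[\tau]$ is bigraded. In weight $s\in q\Z$, the first factor is the $s$-fold suspension of an Eilenberg--Mac\,Lane spectrum. Shearing away these even suspensions identifies the totalization of the categories of bigraded $\Wa$-modules with $\C$.

Let $\V$ be the category of graded spectra. The shift of bigrading by $(q,-q)$ defines a tensor functor $\V\to\C$. We choose the generator of $\V$ so that it maps to the $q$-fold suspension $\beta$ of a line bundle. Passing to the total grading gives
\[
\Sa=\Mod_P(\C),\qquad P=\bigoplus_{j\in\Z}\beta^{\otimes j}.
\]
Truncations in $\C$ and $\D$ always refer to the standard $t$-structures. The word ``connective'' for objects of $\Sa$ refers to the $t$-structure of Section \ref{models}.

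Now put $\widetilde W=(W_0/\lambda^2)\otimes\bS[\tau]$. For reasons of weight, $\bS[\lambda]/\lambda^2$ is a trivial square-zero extension of $\bS$. By base change, $\widetilde W$ is the square-zero extension of $\Wa$ classified by a bigraded section
\[
\Wa\to\Wa\oplus\Sigma J,\qquad J=\lambda\Wa.
\]
In $\C$, the module $J$ is $\Sigma^q\LL$ for a line bundle $\LL$. Base change along the section is a $\V$-linear deformation of $\id_\C$ over $\one\oplus\Sigma J$. By \ref{aut} we obtain a derivation
\[
\kappa\in\Der_\V(\id_\C;K),\qquad K=\Sigma^2J=\Sigma^{2p}\LL.
\]
We also write $\kappa$ for the induced derivation of $\id_{\Sa}$.

A nullhomotopy of $\kappa_M$ identifies the base changes of $M$ along our section and along the trivial one. Connective modules over a pullback of connective rings along a $\pi_0$-surjection are obtained by patching \cite[\S16.2]{SAG}. So the objects of $(\Sa)^\kappa$ with connective underlying object are the connective $\widetilde W$-modules. Sending $\lambda$ to $\tau^q$ gives a ring map $\widetilde W\to W/\tau^{2q}$ over $\Wa/\tau^q=W/\tau^q$. We get a symmetric monoidal functor
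\begin{equation}\label{realize}
(\Sa)^\kappa_{\geq0}\longrightarrow\Syn/\tau^{2q}
\end{equation}
that lifts reduction modulo $\tau^q$. Our task is to lift $\nu$, with its product, to $\Ho((\Sa)^\kappa)$.

\subsection{A trace}
Let $H=\one\oplus\bar H\in\D$ be the relative Hochschild homology algebra. It is the colimit of the algebras $\Delta^*\Delta_*\OO_{Y_i}$, where $\Delta$ is the diagonal of the derived fibre product $Y_i\times_\X Y_i$. Its stalks are the algebras $HH(A/\OO(U))$, so $\bar H$ is $1$-connective.

By \cite{BFN}, $\D\otimes_{\D\otimes_\C\D}\D=\Mod_H(\D)$. Hence $\bar H$ corepresents $\Aut_\C(\id_\D;-)$. Let $u$ be the universal automorphism.

We write $K$ also for $\pi^*K$, and put $K^!=\pi^!K$. Let $\theta\in\Der_\C(\id_\D;\Sigma K)$ be the boundary of $\pi^*\kappa$ in the fibre sequence
\[
\Der_\C(\id_\D;K)\to\Der_\V(\id_\D;K)\to\Der_\V(\pi^*;K).
\]
It measures the failure of $\kappa$ to extend to $\D$. It corresponds to an algebra map $\bar H\to\Sigma K$, and so it gives maps $\theta_k\colon B_k\bar H\to\Sigma K$.

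\begin{Prop}\label{trace}
There is a map $s\colon K\to K^!$ in $\D$ such that $s\theta_1$ is null and the composite $K\to\pi_*\pi^*K\xrightarrow{s}\pi_*K^!\to K$ is the identity.
\end{Prop}
\begin{proof}
For a $\C$-module category $\mathcal N$, twist the $\C$-linear structure of the base change functor $\mathcal N\to\Mod_{\one\oplus K}(\mathcal N)$ by the automorphism $\kappa$. This is a $\C$-linear deformation of $\id_{\mathcal N}$. It gives a $\C$-linear transformation
\[
\theta_{\mathcal N}\colon\id\to\id\otimes\Sigma K,
\]
natural in $\mathcal N$. We have $\theta_\C=0$. For $\mathcal N=\D$, the twisted functor describes the boundary map above, so $\theta_\D$ is the transformation underlying $\theta$, up to sign.

Traces of endofunctors are functorial for compact-preserving functors between compactly generated $\C$-modules, and they are additive in localization sequences \cite[\S\S2--3]{HSS}. Taking the trace of $\theta_{\mathcal N}$ thus defines an additive invariant with values in arrows of $\C$,
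\[
T(\mathcal N)=\bigl(HH(\mathcal N/\C)\to HH(\mathcal N/\C)\otimes\Sigma K\bigr).
\]
We have $T(\D)=\colim T(D(Y_i))$ and $HH(\D/\C)=\pi_*H$. The arrow $T(\D)$, followed by the augmentation of $H$, is $\pm\pi_*\theta_1$.

By Lemma \ref{G0}, we can choose bounded coherent complexes $F_i$ on $Y_i$ such that $F_0=\OO$ and $[F_{i+1}]$ pushes forward to $[F_i]$. The functors $\pi_{i*}(-\otimes F_i)$ are $\C$-linear. They preserve compact objects, because $U$ is regular. By additivity, the induced maps $T(D(Y_i))\to T(\C)$ are compatible up to homotopy. They therefore assemble to a retraction of $T(\C)\to T(\D)$.

Since $T(\C)$ is the zero arrow, we obtain a retraction $\chi\colon\pi_*(H\otimes K)\to K$ of the unit such that $\Sigma\chi\circ T(\D)=0$. The adjoint of $\chi$ is a map $H\otimes K\to K^!$. Now $\bar H\otimes K$ is $(2p+1)$-connective, and $K^!$ is $2p$-truncated by Lemma \ref{dual}. So the adjoint factors as the augmentation followed by a map $s\colon K\to K^!$. This map has both properties.
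\end{proof}

\subsection{Weights}
Put $V=\Sigma L$. The universal derivations of the $Y_i$ over $\X$ are $\C$-linear deformations of the identity. They define the Atiyah class $\alpha\in\Der_\C(\id_\D;V)$. Let $e\colon\bar H\to\sS(V)$ be the algebra map classifying $\exp\alpha$.

\begin{Prop}\label{weights}
The map $s\theta_r$ factors as $B_r\bar H\xrightarrow{e}B_r\sS(V)\to C_r\sS(V)\to\Sigma K^!$.
\end{Prop}
\begin{proof}
By Proposition \ref{trace}, $s\theta_r$ factors through a map $\theta'\colon C_r\bar H\to\Sigma K^!$. We will modify $\theta'$ so that it vanishes on
\[
N=\fib(C_r\bar H\to C_r\sS(V)).
\]

Let $\ell$ be a primitive root modulo $p$, and let $\psi\colon\bar H\to\bar H$ classify $u^\ell$. The $\ell$-th power of a derivation is its $\ell$-fold multiple, so $\theta_r\psi=\ell\theta_r$. By Lemma \ref{exp} we have $e\psi\simeq\sS(\ell)e$, so $\psi$ acts on $N$. The object $N$ is built equivariantly from the $\Sigma^{k-1}N_k$ with $2\leq k\leq r$, where
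\[
N_k=\fib(\bar H^{\otimes k}\to\sS(V)^{\otimes k}).
\]

On stalks, these constructions are functors of the $\OO(U)$-algebra $A$, and they commute with sifted colimits. If $A$ is a polynomial algebra, then $\pi_*H=\Lambda^*\Omega$ by the Hochschild--Kostant--Rosenberg theorem. In that case $e$ is multiplicative and the identity in degree one, so it is the projection to $\Lambda^{<p}\Omega$. Likewise $\psi$ acts by $\ell^w$ in degree $w$.

By left Kan extension, every stalk of $N_k$ has a $\psi$-equivariant filtration whose $w$-th step is $w$-connective, with
\[
\gr^w=\bigoplus\Sigma^w\Lambda^{a_1}L\otimes\dots\otimes\Lambda^{a_k}L.
\]
The sum runs over $a_1+\dots+a_k=w$ with all $a_i\geq1$ and some $a_i\geq p$. In particular $w\geq p+1$. The operator $\psi$ acts on $\gr^w$ by $\ell^w$. Put
\[
f_0(z)=\prod_{w=p+1}^{2p-2}(z-\ell^w)^2.
\]
None of these $w$ is congruent to $1$ modulo $p-1$, so $f_0(\ell)$ is a $p$-adic unit.

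Recall that $\Sigma K^!=\Sigma^{2p+1}\pi^!\LL$. We claim that $f_0(\psi)$ acts as zero on $[\Sigma^m\pi_mN,\Sigma K^!]$ for every $m$.
\begin{itemize}
\item For $m\leq2p-1$, only the pieces with $w\leq2p-2$ contribute to $\pi_mN$. So $f_0(\psi)$ is zero on $\pi_mN$.
\item For $m=2p$, the only further piece has $k=2$ and $w=2p-1$. On stalks, the image of $f_0(\psi)$ on $\pi_mN$ is thus a subquotient of a sum of modules $\Lambda^{a_1}\Omega\otimes\Lambda^{a_2}\Omega$ with some $a_i\geq p$. By Corollary \ref{rank}, Lemma \ref{dual} applies to this image with $c=2$.
\item For $m=2p+1$, Lemma \ref{dual} applies to $\pi_mN$ with $c=1$, because $L$ vanishes at the point of codimension zero.
\item For $m>2p+1$, the group is zero. So is $[N_{\geq2p+2},\Sigma K^!]$, because $\pi^!\LL$ is $0$-truncated.
\end{itemize}
It follows that some power of $f_0(\psi)$ kills $[N,\Sigma K^!]$. Let $f$ be that power of $f_0$, rescaled so that $f(\ell)=1$. Then $\theta'f(\psi)$ vanishes on $N$, and so it factors through $C_r\sS(V)$. Its restriction to $B_r\bar H$ is $s\theta_rf(\psi)=s\theta_r$.
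\end{proof}

\subsection{Transversality}
Let $\mathbf P$ be the Whitehead filtration of $\pi^*P$. It is the image of a filtered commutative algebra in $\V$, with the $j$-th generator in filtration $qj$. Let $\E$ be the category of $\mathbf P$-modules in filtered objects of $\D$, and let $t$ be the filtration parameter. Then $\E[t^{-1}]=\Mod_P(\D)$.

\begin{Not}
For $F\in\D$, let $F\langle c\rangle\in\E$ be the free module on the object that is $F$ in filtrations $\leq c$ and zero above. Put
\[
F\langle\infty\rangle=\colim_cF\langle c\rangle,\qquad\Gamma_cF=\fib(F\langle c\rangle\to F\langle\infty\rangle).
\]
The map $\Gamma_0F\to\Gamma_cF$ is multiplication by $t^c$. The functor $\Gamma_0$ is exact and preserves nonempty tensor products.
\end{Not}

Let $\G_0=\Sa\times_{\E[t^{-1}]}\E$. This is the category of objects $M\in\Sa$ with a filtration of $\pi^*M$. Let $v\colon\G_0\to\Sa$ and $\omega\colon\G_0\to\E$ be the projections. For a nonunital commutative algebra $I$ in $\D$, base change over $\V$ and restriction to $\G_0$ give a natural commutative square
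\[
\begin{CD}
\Aut_\V(\id_\D;I)@>>>\Aut_\V(\pi^*;I)\\
@VVV@VVV\\
\Aut(\omega;I\langle0\rangle)@>>>\Aut(\omega;I\langle\infty\rangle).
\end{CD}
\]
On horizontal fibres it induces a map
\[
\phi\colon\Aut_\C(\id_\D;I)\to\Aut(\omega;\Gamma_0I),
\]
which commutes with $\exp$. Let $\bar\alpha$ be the image of $\phi(\alpha)$ in $\Der(\omega;\Gamma_1V)$, and put $\G=\G_0^{\bar\alpha}$. An object of $\G$ carries a filtration that satisfies Griffiths transversality: the canonical connection on $\pi^*M$ lowers it by at most one step.

\begin{Prop}\label{griffiths}
On $\G$, the image of $s\pi^*\kappa$ in $\Der_r(\omega;K^!\langle\infty\rangle)$ lifts to an element
\[
\tilde\kappa\in\Der_r(\omega;K^!\langle r-1\rangle).
\]
\end{Prop}
\begin{proof}
By the square above, the obstruction to lifting to $K^!\langle0\rangle$ is
\[
\phi(s\theta)=\phi(u)^*\,\Gamma_0(s\theta_r)\in\Der_r(\omega;\Gamma_0\Sigma K^!).
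\]
We have to show that it vanishes in $\Der_r(\omega;\Gamma_{r-1}\Sigma K^!)$.

Let $Q=\fib(V\langle0\rangle\to V\langle1\rangle)=\fib(\Gamma_0V\to\Gamma_1V)$. On $\G$, the derivation $\phi(\alpha)$ lifts to some $\tilde\alpha\in\Der(\omega;Q)$. Therefore $(\Gamma_0e)_*\phi(u)=\exp\phi(\alpha)$ is the image of $\exp\tilde\alpha$ under $\sS(Q)\to\Gamma_0\sS(V)$. By Proposition \ref{weights}, the obstruction is obtained by applying $(\exp\tilde\alpha)^*$ to a map of the form
\[
B_r\sS(Q)\to C_r\sS(Q)\to\Gamma_0\Sigma K^!.
\]

Up to shifts, $Q$ is $V\otimes\one/t$, so $t$ is null on $Q$. For $0<i<p$, the object $\Sym^iQ$ is a retract of $Q^{\otimes i}$. Hence $t$ is null on every $\sS(Q)^{\otimes k}$ with $k\geq1$. Since $C_r\sS(Q)$ is built from $r-1$ such objects, $t^{r-1}$ is null on it. So the map becomes null in $\Gamma_{r-1}\Sigma K^!$.
\end{proof}

By the projection formula, $\Der_r(\omega;K^!\langle\infty\rangle)=\Der_r(v;\pi_*K^!)$. The counit $\pi_*K^!\to K$ takes $s\pi^*\kappa$ back to $\kappa$, by Proposition \ref{trace}. Thus $v$ lifts to a functor
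\begin{equation}\label{descend}
\G^{\tilde\kappa}\longrightarrow(\Sa)^\kappa
\end{equation}
that preserves tensor products and, for $r=3$, associators.

\begin{Lem}\label{whitehead}
The lax symmetric monoidal functor $M\mapsto(M,(\pi^*M)_{\geq*})$ from $\Sa$ to $\G_0$ lifts to a lax symmetric monoidal functor $w\colon\Sa\to\G$.
\end{Lem}
\begin{proof}
Let $F_1,\dots,F_k,F\in\E$ be Whitehead filtrations. It suffices to show that the space
\[
\Map_\E(F_1\otimes\dots\otimes F_k,\ F\otimes\Gamma_1V)
\]
is contractible, since then all objects and all multilinear maps lift uniquely.

In filtration $a$, both the source and $\mathbf P$ are $a$-connective. If $F$ is the filtration of $\pi^*M$, the target in filtration $a$ is $(\pi^*M)_{\leq a-2}\otimes L$. This is $(a-1)$-truncated by Proposition \ref{cot}.
\end{proof}

\subsection{The product}
\begin{Prop}\label{estimate}
For $1\leq k\leq r$ and $M_1,\dots,M_k,N\in\Sa$, the spectrum
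\[
\map_\E\bigl(\omega wM_1\otimes\dots\otimes\omega wM_k,\ \omega wN\otimes K^!\langle r-1\rangle\bigr)
\]
is $3$-connective.
\end{Prop}
\begin{proof}
Call the source $F$ and the target $F'$. By Proposition \ref{ext}, the mapping spectra from a compact object to the filtration steps of $F'$ have connectivity tending to infinity. So $F'$ is complete, and we may filter it by powers of $t$.

Graded modules over $\gr\mathbf P$ form a product of $q$ copies of $\D$. The $m$-th layer of our spectrum is therefore
\[
\prod_{0\leq a<q}\map_\D(\gr^aF,\gr^{a+m}F'),\qquad m\geq0.
\]
By Corollary \ref{tor}, $\gr^aF$ is $(a+k-1)$-truncated. The object $\gr^{a+m}F'$ is $\pi^!\LL$ tensored with an object of connectivity $a+m-(r-1)+q+2$. By Proposition \ref{ext}, the layer has connectivity at least
\[
m-(r-1)+(q+2)-(k-1)-(d+3)\ \geq\ m+q-d-2r+1.
\]
By \eqref{range} this is at least $m+3$.
\end{proof}

We now apply Lemma \ref{lifts}. For each $M\in\Fr$, choose a lift of $w\nu M$ to $\G^{\tilde\kappa}$. Every map $M_1\otimes\dots\otimes M_k\to N$ with $k\leq r$ then lifts uniquely up to homotopy. By uniqueness, the lifts are compatible with composition. Applying \eqref{descend}, we obtain a functor
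\[
\Ho(\Fr)\to\Ho((\Sa)^\kappa),\qquad M\mapsto\widetilde M,
\]
that lifts $\nu$. We also obtain natural maps
\[
\tilde\mu\colon\widetilde M\otimes\widetilde N\to\widetilde{M\otimes N}
\]
that lift the structure maps of $\nu$. For $r=3$ they are associative.

Next apply \eqref{realize}. The image of $\widetilde M$ is a potential $2q$-stage lifting $\nu M/\tau^q$. By fact (3) of Section \ref{models}, it is naturally isomorphic to $\nu\R M/\tau^{2q}$. Since $2q>d+2n$, Lemma \ref{naive} turns $\tilde\mu$ into a natural map
\[
\mu\colon\R M\wedge\R N\to\R(M\otimes N),
\]
which is associative for $r=3$. It is an isomorphism by Lemma \ref{iso}. This proves part (a).

\subsection{Symmetry and the unit}\label{symmetry}
Let $r=3$. Conjugating $\tilde\mu$ by the symmetry isomorphisms gives a second natural and associative lift $\tilde\mu'$. The difference $\tilde\mu'-\tilde\mu$ becomes null in $\Sa$.

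The maps of connective $\widetilde W$-modules that become null in $\Sa$ form a tensor ideal of square zero. Indeed, such a map $X\to Y$ factors through $Y\otimes_{\widetilde W}J$. A second such map $Y\to Z$ is null after tensoring with $J$, because $J$ is a $\Wa$-module. Hence the associativity condition is affine-linear in the choice of lift.

Since $p$ is odd, we may replace $\tilde\mu$ by $\frac12(\tilde\mu+\tilde\mu')$. This lift is natural, associative and symmetric, and so is the resulting isomorphism $\mu$.

Finally, $\R$ is an equivalence taking the unit to the unit. So the associative isomorphism $\mu$ determines a unique compatible unit isomorphism \cite[\S2.4]{EGNO}. This completes the proof of Theorem \ref{main}.\qed

\end{document}
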